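# A short proof of the Allcock–Hall theorem on degree-four Hurwitz monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allcock and Hall determined the monodromy group of the Hurwitz space of simply branched degree-four covers of the line. We give a short proof directly from the Hurwitz moves. The point is that one explicit braid moves only the covers with one particular cubic resolvent. The same idea gives their theorem with $\mathbb Z/N$ coefficients, together with a splitting that they left open.

## 1. Introduction

Fix $g\ge0$, and put $b=2g+6$ and $m=b-2$. Let $\Sigma$ and $\Omega$ be the sets of isomorphism classes of connected covers of $\mathbb P^1$, of degree 4 and 3 respectively, that are simply branched over $b$ given points. These are fibres of the Hurwitz spaces $\mathcal H_{4,g}$ and $\mathcal H_{3,g+1}$ over the space of branch sets. The spherical braid group $B$ acts on both. Let $G$ be its image in $\operatorname{Sym}(\Sigma)$.

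**Theorem 1** (Allcock–Hall [AH, Theorem 1]). *If $g\ge2$, then*
$$G\;\cong\;\Big(\prod_{\Omega}\mathrm{Sp}(2g+2,\mathbb F_2)\Big)\rtimes \mathrm{PSp}(2g+4,\mathbb F_3),$$
*where $\Omega=\mathbb P^{2g+3}(\mathbb F_3)$ and $\mathrm{PSp}(2g+4,\mathbb F_3)$ permutes the factors in the natural way.*

**Previous work.** Clebsch [Cl] proved that $B$ is transitive on $\Omega$ and on $\Sigma$. Cohen [Co] determined the action on $\Omega$. Eisenbud, Elkies, Harris and Speiser [EEHS] showed that $G$ is no larger than stated, and Allcock and Hall proved equality. Theirs is the only proof I know of. The later general theorem of Roberts and Venkatesh [RV] excludes solvable groups such as $S_4$.

The proof in [AH] has four stages.

1. It computes Dehn twists on a six-sheeted Galois cover and applies Clebsch's theorem, to show that the kernel of the action on $\Omega$ maps onto each factor.
2. It classifies subdirect products of simple groups, by induction from Goursat's lemma.
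3. It uses primitivity of $\mathrm{PSp}$ on $\Omega$ to reduce to a full or a diagonal kernel, and excludes the diagonal.
4. It obtains the splitting from extension theory and the fact that $\operatorname{Out}\mathrm{Sp}(2g+2,\mathbb F_2)=1$.

**What is new.** We show that the braid
$$w=[\,\cdots[[\beta_1^3,\beta_2^3],\beta_3^3],\dots,\beta_{m-1}^3]$$
acts nontrivially on exactly one fibre of $\Sigma\to\Omega$ (Lemma 4). Its conjugates then generate the whole product. This replaces stages 2 and 3. Stage 4 reduces to choosing bases, and a count of subsets replaces the Dehn twists of stage 1.

Besides elementary covering theory and the cohomology of surfaces, the proof uses only two textbook facts [Ta, Chapter 8], both also used in [AH]:

* Over a prime field, a symplectic group is generated by the transvections $T_v:x\mapsto x+\langle x,v\rangle v$.
* $\mathrm{Sp}(2n,\mathbb F_2)$ is simple for $n\ge3$.

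The statements of Lemmas 1–3 are known, but we prove them, so that nothing is assumed from [AH], [Cl], [Co] or [EEHS]. The proof of Theorem 1 is contained entirely in Section 2. Section 3 is a supplement on other coefficients.

## 2. Proof of Theorem 1

A connected simply branched cover of degree $d$ is given by a $b$-tuple of transpositions that generate $S_d$ and have product 1, up to simultaneous conjugation. The generator $\beta_i$ of $B$ acts on entries $i$ and $i+1$ by the Hurwitz move
$$(s,t)\mapsto(t,tst).$$
We use two standard consequences.

**(A)** *$\beta_i^3$ swaps entries $i$ and $i+1$ if they are disjoint transpositions, and otherwise does nothing.*

Indeed, $\beta_i$ swaps commuting entries. On noncommuting entries it cycles $(s,t)\mapsto(t,tst)\mapsto(tst,s)\mapsto(s,t)$.

**(B)** *By Hurwitz moves, an adjacent equal pair $(s,s)$ can be conjugated by any element of the group generated by the other entries, leaving those entries unchanged.*

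Indeed, two moves take $(t,s,s)$ to $(s,s,t)$, and two more take this to $(t,tst,tst)$. So we can slide the pair next to any entry $t$, conjugate it by $t$, and slide it back.

The action of $S_4$ on the three partitions of $\{1,2,3,4\}$ into pairs gives a surjection $S_4\to S_3$, with kernel the Klein four-group $E$. Over each transposition of $S_3$ lie two disjoint transpositions of $S_4$. We obtain a $B$-equivariant map $\Sigma\to\Omega$, the cubic resolvent. Write $\Sigma_\tau$ for its fibre over $\tau$.

Let $\omega\in\Omega$ be the class of $(s,\dots,s,t,t)$ with $s\ne t$, and let $H\le B$ be its stabilizer.

**(C)** *$\omega$ is the only point of $\Omega$ whose first $m$ entries are equal.*

Indeed, $m$ is even, so the product condition makes the last two entries equal. Generation makes them different from the rest.

### The upper bound

**Lemma 1** (Cohen). *There is an identification $\Omega=\mathbb P^{2g+3}(\mathbb F_3)$ under which $B$ acts as $\Gamma=\mathrm{PSp}(2g+4,\mathbb F_3)$. In particular, $B$ is transitive on $\Omega$.*

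*Proof.* Let $S_3$ permute $\mathbb F_3$, and label the transposition $z\mapsto 2x-z$ by its fixed point $x$. The tuples with product 1 form the space
$$U=\{x\in\mathbb F_3^b:\ \textstyle\sum(-1)^ix_i=0\},$$
which has basis $u_i=e_i+e_{i+1}$ for $1\le i<b$. A tuple generates $S_3$ exactly when it is nonconstant, and conjugation acts by $x\mapsto\pm x+\text{constant}$. Thus $\Omega=\mathbb P(W)$, where $W=U/\text{constants}$ has dimension $2g+4$.

Define a bilinear form on $U$ by $\langle x,u_i\rangle=x_{i+1}-x_i$. Then $\langle u_{i\pm1},u_i\rangle=\pm1$, and all other pairings of basis vectors vanish. So the form is alternating, and its radical is the constants. The Hurwitz move $\beta_i$ is the transvection $T_{u_i}$.

To prove transitivity, order $0<1<2$ and take the lexicographically least tuple in a braid orbit of nonconstant tuples. If $x_i\ne x_{i+1}$, a power of $\beta_i$ makes entry $i$ zero, so $x_i=0$ by minimality. Hence the tuple is $(0,\dots,0,y,\dots,y)$ with $y\neq0$, and the number of $y$'s is even by the product condition. If there were at least four, (B) would change two of them to zeros, contradicting minimality. So the tuple represents $\omega$.

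Since $T_v=T_{-v}$, transitivity shows that the conjugates of $\beta_1$ give every $T_v$ with $0\ne v\in W$. These generate $\mathrm{Sp}(W)$. ∎

For $\tau\in\Omega$, let $C_\tau$ be the corresponding triple cover. It has genus $g+1$, so the cup product makes $V_\tau=H^1(C_\tau;\mathbb F_2)$ a symplectic space of dimension $2g+2$. Fix a tuple representing $\tau$. By a *lift* of $\tau$ we mean a tuple of transpositions of $S_4$, with product 1, lying over this tuple.

**Lemma 2** (cf. [Re], [EEHS]). *The lifts of $\tau$, modulo conjugation by $E$, correspond bijectively to the elements of $V_\tau$. This identifies $\Sigma_\tau$ with $V_\tau\setminus\{0\}$, and each $\beta\in B$ maps $\Sigma_\tau$ to $\Sigma_{\beta\tau}$ by a symplectic isomorphism.*

*Proof.* The space $V_\tau$ classifies unramified double covers $D\to C_\tau$. The three sheets of $C_\tau$ are labelled by the partitions of $\{1,2,3,4\}$ into pairs. Label the two sheets of $D$ over each partition by its two pairs.

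Being unramified means that each local monodromy of $D\to\mathbb P^1$ is an involution fixing both pairs of the fixed partition. Over a given transposition of $S_3$ there are exactly two such permutations of the six pairs. They are induced by the two transpositions of $S_4$ above it. So labelled double covers are the same as lifts of $\tau$.

The group $(\mathbb Z/2)^3$ of relabellings is generated by $E$ and by complementation of pairs. Complementation commutes with $S_4$, so it does not change a lift. This proves the first assertion.

A lift generates either $S_4$ or a point stabilizer, and only $S_4$ is transitive on pairs. So the lifts generating $S_4$ correspond to connected $D$, that is, to nonzero classes. Since $S_3$ has trivial centre, these lifts modulo $E$ form $\Sigma_\tau$.

Finally, a braid acts on covers by composing them with an orientation-preserving homeomorphism of $\mathbb P^1$. It therefore transports $D\to C_\tau$ along an orientation-preserving homeomorphism $C_\tau\to C_{\beta\tau}$. The induced map on $H^1$ is linear and preserves the cup product. ∎

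Put $S=\mathrm{Sp}(2g+2,\mathbb F_2)$ and choose a symplectic basis of each $V_\tau$. This identifies $\Sigma$ with $\Omega\times(\mathbb F_2^{2g+2}\setminus\{0\})$. By the two lemmas,
$$G\le S^\Omega\rtimes\Gamma,\qquad\text{and $G$ maps onto }\Gamma. \tag{1}$$

### The fibre over $\omega$

Put $a=(12)$, $a'=(34)$, $c=(23)$ and $c'=(14)$. Represent $\omega$ by the image of $(a,\dots,a,c,c)$.

A lift of $\omega$ has its first $m$ entries in $\{a,a'\}$ and its last two in $\{c,c'\}$. The products of these two blocks lie in $\{1,aa'\}$ and $\{1,cc'\}$ respectively, so both must be 1. Conjugation by $aa'$ swaps $c,c'$ and fixes $a,a'$. Conjugation by $cc'$ swaps $a,a'$ and fixes $c,c'$. Recording the positions of $a'$ therefore gives a bijection
$$V_\omega\;\longleftrightarrow\;\{I\subseteq\{1,\dots,m\}:\ |I|\text{ even}\}\,/\,\text{complementation}, \tag{2}$$
with $0\leftrightarrow\emptyset$. For $i<m$, the braid $\beta_i$ lies in $H$ and acts on subsets as the transposition $(i\ \ i{+}1)$. Apostolakis [Ap] also describes these covers by subsets.

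**Lemma 3.** *$H$ acts on $V_\omega$ as the full group $\mathrm{Sp}(V_\omega)$.*

*Proof.* As in [AH], it suffices to show that $H$ contains an element acting as a transvection and is transitive on $\Sigma_\omega$.

The braid $\beta_1$ fixes the class of $I$ exactly when $|I\cap\{1,2\}|$ is even. So it fixes exactly half of $V_\omega$, that is, a hyperplane. A symplectic map whose fixed space is a hyperplane is a transvection.

A nonzero class has $2\le|I|\le m-2$. If $|I|\ge4$, move two entries $a'$ next to each other. The other entries include $a$, $a'$ and one of $c,c'$, so they generate $S_4$. By (B) we can change the pair to $(a,a)$. The braid used takes a point of $\Sigma_\omega$ into $\Sigma_\omega$, so it lies in $H$. Repeating, we reach $|I|=2$, and permuting positions gives $I=\{1,2\}$. ∎

### A braid supported on one fibre

With $[x,y]=xyx^{-1}y^{-1}$, define
$$w_1=\beta_1^3,\qquad w_k=[w_{k-1},\beta_k^3],\qquad w=w_{m-1}.$$

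**Lemma 4.** *The braid $w$ fixes every point outside $\Sigma_\omega$ and acts nontrivially on $\Sigma_\omega$.*

*Proof.* By (A), each $\beta_i^3$ preserves every fibre $\Sigma_\tau$, and it fixes $\Sigma_\tau$ pointwise if $\tau_i\ne\tau_{i+1}$. If $\tau\ne\omega$, then by (C) this happens for some $i<m$. An iterated commutator is trivial as soon as one of its entries is, so $w$ is trivial on $\Sigma_\tau$.

On $\Sigma_\omega$ we use (2). We claim that $w_k$ acts through a permutation of $\{1,\dots,m\}$ whose largest moved point is $k+1$. This is clear for $k=1$. If $u$ is the permutation for $w_{k-1}$, then $u(k)<k$ and $u(k+1)=k+1$. So
$$[u,(k\ \ k{+}1)]=(u(k)\ \ k{+}1)\,(k\ \ k{+}1)$$
is a 3-cycle on $\{u(k),k,k+1\}$, which proves the claim.

In particular, $w$ acts through a 3-cycle $(i\ j\ l)$. This takes $\{i,j\}$ to $\{j,l\}$, which is neither $\{i,j\}$ nor its complement. ∎

**Proof of Theorem 1.** Consider the elements of $G$ that fix every point outside $\Sigma_\omega$. They form a subgroup of $\mathrm{Sp}(V_\omega)$ that is normal by Lemma 3 and nontrivial by Lemma 4. For $g\ge2$ the group $\mathrm{Sp}(V_\omega)$ is simple, so $G$ contains the whole factor of $S^\Omega$ at $\omega$. Since $G$ is transitive on $\Omega$, it contains every factor. By (1), $G=S^\Omega\rtimes\Gamma$. ∎

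**Remark.** Lemmas 1–4 also hold for $g=0$ and $g=1$, where $S$ is $S_3$ and $S_6$. The same argument gives $G\supseteq A_3^{40}$ and $G\supseteq A_6^{364}$. In [AH] these inclusions are obtained with computer assistance.

## 3. Supplement: other coefficients

Let $G_N$ be the image of $B$ acting on $\bigoplus_{\tau\in\Omega}H^1(C_\tau;\mathbb Z/N)$, where $N=0$ means integer coefficients. As in (1), choosing symplectic bases gives
$$G_N\le \mathrm{Sp}(2g+2,\mathbb Z/N)^\Omega\rtimes\Gamma\qquad(N\neq1), \tag{3}$$
and $G_N$ maps onto $\Gamma$.

**Theorem 2.**

(a) *Let $N\ge2$ be prime to 3, and assume $g\ge2$ if $N$ is even. Then (3) is an equality.*

(b) *If $N=0$ and $g\ge1$, then the inclusion (3) has finite index.*

Part (a) is [AH, Theorem 2] together with the splitting left open there. Our proof needs neither a reduction to prime powers nor the Lie algebra argument of [AH]. Part (b) is a partial answer to their question about $3\mid N$; we do not determine the index.

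We use the following standard facts about a closed oriented surface of genus $n\geq1$ (see [FM]).

* (Humphries.) For $n\ge2$, the mapping class group is generated by the Dehn twists in a chain of $2n$ curves, together with the twist in one boundary curve of a regular neighbourhood of the first three. For $n=1$ the chain suffices.
* Twists in nonseparating curves are conjugate, and the mapping class group is perfect for $n\ge3$.
* The mapping class group maps onto $\mathrm{Sp}(2n,\mathbb Z)$, which maps onto $\mathrm{Sp}(2n,\mathbb Z/N)$.

The half twist $\beta_i$ is supported in a disc containing the branch points $p_i$ and $p_{i+1}$. Its local behaviour on $C_\tau$ is well known.

**(D)** If $\tau_i=\tau_{i+1}$, the preimage of this disc is an annulus and a disc, and $\beta_i$ lifts, up to isotopy, to the Dehn twist in the annulus. If $\tau_i\ne\tau_{i+1}$, the preimage is connected with Euler characteristic $3-2=1$, so it is a disc. In that case $\beta_i^3$, which fixes the tuple, lifts to a homeomorphism supported in this disc, and so acts trivially on cohomology.

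**Lemma 5** (Hilden [Hi]; see also [BW]). *$H$ maps onto the mapping class group of $C_\omega$.*

*Proof.* By (D), $\beta_{m-1},\beta_{m-2},\dots,\beta_2$ lift to the twists in a chain of $2g+2$ curves. It remains to obtain Humphries' extra twist.

Represent $\omega$ by $((12),\dots,(12),(23),(23))$. For $k=2,4,5$, let $\lambda_k$ be the product of $k$ consecutive standard loops, beginning with the loop around $p_{m-3}$. It is represented by a simple loop enclosing $k$ branch points. All lifts below start on sheet 1. The extra curve $\delta$ may be taken to be the lift of $\lambda_4$. A standard loop with monodromy $(23)$ lifts to a contractible loop, so $\delta$ is homotopic to the lift of $\lambda_5$.

By (B), a braid $\phi$ supported inside $\lambda_5$ changes the five enclosed entries
$$(12),(12),(12),(12),(23)\qquad\text{to}\qquad(12),(12),(23),(23),(23).$$
It carries $\delta$ to the lift of $\lambda_5$ in $C_{\phi\omega}$. For the same reason as before, this is homotopic to the lift of $\lambda_2$, which is the curve in which $\beta_{m-3}$ twists $C_{\phi\omega}$. Hence $\phi^{-1}\beta_{m-3}\phi$ lies in $H$ and lifts to the twist in $\delta$. ∎

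**Proof of Theorem 2.** (a) Now write $V_\tau=H^1(C_\tau;\mathbb Z/N)$ and $S=\mathrm{Sp}(V_\omega)$. By Lemma 5, the action $\rho:H\to S$ is onto. For each $i<m$, the conjugates of the transvection $T=\rho(\beta_i)$ generate $S$.

The group $S$ is perfect. For $g\ge2$ it is a quotient of a perfect group. For odd $N$, rescaling a hyperbolic pair by $2$ and $1/2$ conjugates $T$ to $T^4$. So the image of $T$ in the abelianization is killed by both 3 and $N$, and is trivial.

Let $K$ be the kernel of $B\to\Gamma$. For $i<m$, let $L_i\trianglelefteq K$ consist of the elements acting trivially on every $V_\tau$ with $\tau_i\ne\tau_{i+1}$. Choose $e$ with $e\equiv0\pmod3$ and $e\equiv1\pmod N$. By (A) and (D),
$$\beta_i^e\in L_i\qquad\text{and}\qquad\rho(\beta_i^e)=\rho(\beta_i).$$
Since $\rho(K)$ is normal in $S$, this gives $\rho(K)=S$. Then $\rho(L_i)$ is also normal in $S$, and so $\rho(L_i)=S$.

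If two normal subgroups $L,L'$ of $K$ map onto $S$, then so does $L\cap L'\supseteq[L,L']$, because $S$ is perfect. (This use of perfectness is familiar from Ribet [Ri].) Hence $L_1\cap\dots\cap L_{m-1}$ maps onto $S$. By (C), it acts trivially on every $V_\tau$ with $\tau\ne\omega$. So $G_N$ contains the factor at $\omega$. By transitivity it contains every factor, and (3) is an equality.

(b) Consider the elements of $G_0$ that act trivially on every summand other than the one at $\omega$. By Lemma 5 they form a normal subgroup of $\mathrm{Sp}(2g+2,\mathbb Z)$. By (C) and (D), this subgroup contains the image of $w$. That image is nontrivial modulo 2 by Lemma 4, so it is not central.

By the normal subgroup theorem [Ma, Chapter IV], every noncentral normal subgroup of $\mathrm{Sp}(2n,\mathbb Z)$ with $n\ge2$ has finite index. By transitivity on $\Omega$, the group $G_0$ meets every factor in a subgroup of finite index. ∎

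**Remark.** Allcock and Hall obtain the group in their Theorem 3, on Ellenberg's question, from $G_N$ by dividing each factor by its centre. By Theorem 2(a) this quotient is again a semidirect product, so their separate splitting argument for it is also unnecessary.

## References

[AH] D. Allcock and C. Hall, *Monodromy groups of Hurwitz-type problems*, Adv. Math. 225 (2010), 69–80. References above are to the version arXiv:0803.0237.

[Ap] N. Apostolakis, *On 4-fold covering moves*, Algebr. Geom. Topol. 3 (2003), 117–145.

[BW] J. Birman and B. Wajnryb, *3-fold branched coverings and the mapping class group of a surface*, in Geometry and Topology, Lecture Notes in Math. 1167, Springer, 1985.

[Cl] A. Clebsch, *Zur Theorie der Riemann'schen Flächen*, Math. Ann. 6 (1873), 216–230.

[Co] D. B. Cohen, *The Hurwitz monodromy group*, J. Algebra 32 (1974), 501–517.

[EEHS] D. Eisenbud, N. Elkies, J. Harris and R. Speiser, *On the Hurwitz scheme and its monodromy*, Compositio Math. 77 (1991), 95–117.

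[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Hi] H. M. Hilden, *Three-fold branched coverings of $S^3$*, Amer. J. Math. 98 (1976), 989–997.

[Ma] G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991.

[Re] S. Recillas, *Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves*, Bol. Soc. Mat. Mexicana 19 (1974), 9–13.

[Ri] K. Ribet, *Galois action on division points of Abelian varieties with real multiplications*, Amer. J. Math. 98 (1976), 751–804.

[RV] D. P. Roberts and A. Venkatesh, *Hurwitz monodromy and full number fields*, Algebra Number Theory 9 (2015), 511–545.

[Ta] D. E. Taylor, *The Geometry of the Classical Groups*, Heldermann, 1992.
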